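\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Fact}[Theorem]{Fact}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}

\newcommand{\C}{\mathfrak C}
\newcommand{\tp}{\mathrm{tp}}
\newcommand{\stp}{\mathrm{stp}}
\newcommand{\acl}{\mathrm{acl}}
\newcommand{\dcl}{\mathrm{dcl}}
\newcommand{\ind}{\downarrow}
\newcommand{\ld}{\trianglerighteq}

\title{Regular types and elementary pairs of stable structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that in a countable stable theory, every type is equivalent, one formula at a time, to a product of regular types. It follows that elementary pairs $(M,N)$ over an $\aleph_1$-saturated model $N$ are classified up to elementary equivalence by the dimensions of regular types. We then show that if the theory has NDOP, every expansion of a model by a predicate for an elementary submodel is stable. Superstability is never assumed.
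\end{abstract}

\section{Introduction}

This paper has two aims. The first concerns the question of when a stable structure $M$ stays stable after a subset is named. Laskowski \cite{MA} showed that all unary expansions of models of $T$ omit the finite cover property exactly when $T$ is weakly minimal and trivial, and Baldwin and Shelah \cite{BSh} described the theories whose unary expansions are all stable. Both classes are small. For other theories the predicate must be restricted, and the classical choice is an elementary submodel $N\preceq M$.

The stability theorems of Poizat \cite{Poi} and of Casanovas and Ziegler \cite{CZ} require $M$ to be saturated over the predicate. For arbitrary pairs, the main result is due to Bouscaren \cite{Bou}: a {\em superstable} theory has only stable elementary pairs if and only if it has NDOP, i.e., omits the dimensional order property. To our knowledge, the sufficiency of NDOP for strictly stable theories has remained open since then. Theorem~\ref{stable} establishes it for every countable stable theory. The other direction is false in this generality (Example~\ref{scf}).

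The second aim is to describe the elementary extensions of a fixed structure. In Section~4 of \cite{MA}, the extensions of a mutually algebraic structure are classified by counting components. Theorem~\ref{equiv} gives a counterpart for every countable stable theory. Regular types take the place of components, and elementary equivalence of pairs takes the place of isomorphism.

For both aims, the obstacle is that a type in a strictly stable theory may be orthogonal to every regular type. So the arguments used in the superstable case, as in \cite{BBS}, have nothing to count. Theorem~\ref{decomp} shows that the obstacle disappears if one looks at finitely many formulas at a time. It can be read as an extension of Shelah's decomposition of types in superstable theories \cite[Chapter~V]{Shc}. It was suggested by Ziegler's theorem \cite{Zie} that every module is elementarily equivalent to a direct sum of indecomposables.

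\section{Local domination}

{\bf Throughout, $T$ is a complete, stable theory in a countable language $L$}, and we work in a monster model $\C=\C^{eq}$. Tuples are finite unless stated otherwise. We write $A\ind_C B$ for independence, and say that $B$ is {\em dominated\/} by $A$ over $K$ if $D\ind_K A$ implies $D\ind_K B$. An {\em a-model\/} is an $\aleph_1$-saturated model. Regular types are stationary and non-algebraic, and two of them are {\em equivalent\/} if they are non-orthogonal. A type is orthogonal to a model $K$ if it is orthogonal to every type over $K$.

We use the forking calculus freely, along with the following two standard Facts. See Chapters II--V of \cite{Shc} and Chapter~1 of \cite{GST}.

\begin{Fact}\label{amodel} Let $K$ be an a-model.
\begin{enumerate}
\item For every set $A$ there is an a-model $K[A]\supseteq KA$, of size at most $|KA|^{\aleph_0}$, that embeds over $KA$ into every a-model containing $KA$. It is dominated by $A$ over $K$.
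\item Equivalent regular types are orthogonal to the same types. A regular type that is not orthogonal to $K$ is equivalent to a regular type over $K$. A regular $r\in S(K)$ that is not orthogonal to $\tp(A/K)$ is realized in $K[A]$.
\item If $K\preceq K'\preceq M$ are a-models and $r\in S(K)$ is regular, then $\dim(r,M)=\dim(r,K')+\dim(r|K',M)$.
\end{enumerate}
\end{Fact}

\begin{Fact}\label{local} Let $\Delta$ be a finite set of formulas and let $K$ be a model.
\begin{enumerate}
\item A type over a set $X$ is definable over $X$. It is the unique non-forking extension to $X$ of its restriction to some countable subset of $X$.
\item If $A\subseteq K$ is algebraically closed and $p\in S(A)$, then the $\Delta$-part of $p|K$ is the only $\Delta$-type over $K$ that is consistent with $p$ and definable over $A$.
\item The space $S_\Delta(K)$ is scattered, and the local rank $R_\Delta$ is finite. If $K\preceq K'$ and $\pi\in S_\Delta(K')$, then $R_\Delta(\pi)\le R_\Delta(\pi|K)$, with equality if and only if $\pi$ is definable over $K$.
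\end{enumerate}
\end{Fact}

Our basic notion is adapted from Lachlan's local isolation \cite{Lac}. In the rest of this section, complete types may have infinitely many variables.

\begin{Definition} A {\em local type\/} over $B$ is a complete $\Delta$-type over $B$ in finitely many variables, for some finite $\Delta$. The {\em local parts\/} of a complete type over $B$ are the local types over $B$ that it contains. A type is {\em locally realized\/} in $M$ if each of its local parts is realized in $M$.

Let $K$ be a model. The type $p=\tp(A/K)$ {\em forces\/} a local type $\pi$ over $K$ if some consistent formula over $KA$ implies $\pi$. We say that $p$ {\em locally dominates\/} a type $q$ over $K$, written $p\ld q$, if $p$ forces every local part of $q$. We write $p\approx q$ if $p\ld q$ and $q\ld p$.
\end{Definition}

If $\pi$ is a local type over $K$ and $K\preceq K'$, then $\pi|K'$ denotes the local type over $K'$ with the same defining schema.

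\begin{Lemma}\label{calc} Let $p,q,u$ be types and $\pi$ a local type over a model $K$.
\begin{enumerate}
\item If $K\preceq K'$, then $p$ forces $\pi$ if and only if $p|K'$ forces $\pi|K'$.
\item Suppose $q$ forces $\pi$. If $p\ld q$, then $p$ forces $\pi$. If $q$ is locally realized in $M\succeq K$, then $\pi$ is realized in $M$.
\item If $p\ld q$, then $p\otimes u\ld q\otimes u$.
\item If $p\perp q$, then each local part of $p\otimes q$ is implied by a local part of $p$ together with a local part of $q$.
\item If $K$ is an a-model and $B\supseteq A$ is dominated by $A$ over $K$, then $\tp(A/K)\ld\tp(B/K)$.
\end{enumerate}
\end{Lemma}

\begin{proof} Let $\pi$ be a $\Delta$-type, and for $\varphi(x,y)\in\Delta$ let $\delta_\varphi(y)$ be its $\varphi$-definition.

(1) Let $a\models p$ and $k\in K$. A formula $\psi(x,a,k)$ is consistent and implies $\pi$ exactly when $\exists x\psi(x,a,k)$ holds and, for all $\varphi\in\Delta$ and all $y$ from $K$,
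$$\models\forall x\big(\psi(x,a,k)\rightarrow(\varphi(x,y)\leftrightarrow\delta_\varphi(y))\big).$$
As $p$ is definable, this is a first order condition on $k$ in $K$. The same formula expresses the corresponding condition for $p|K'$ and $\pi|K'$ in $K'$.

(2) Say $b\models q$ and $\psi(x,b,k)$ witnesses that $q$ forces $\pi$. The condition displayed above depends only on one local part $\rho$ of $q$, so $\psi(x,b',k)$ is consistent and implies $\pi$ for every $b'\models\rho$. This gives the second assertion. For the first, if $\chi(z)$ is consistent and implies $\rho$, use $\exists z(\chi(z)\wedge\psi(x,z,k))$.

(3) Let $ac\models p\otimes u$, and choose a model $K'\supseteq Kc$ with $a\ind_K K'$. By the proof of (1), a formula $\psi(x,a,k)$ that implies a local part $\rho$ of $q$ also implies $\rho|K'$. So any local part of $q\otimes u$ is implied by a consistent formula $\psi(x,a,k)\wedge z=c_0$, with $c_0$ a finite subtuple of $c$.

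(4) Let $\delta(y)$ be the $\varphi(x,x',y)$-definition of $p\otimes q$. If the assertion fails for $\varphi$, then any local parts of $p$ and $q$ have realizations $a,b$ such that $\varphi(a,b,e)\leftrightarrow\delta(e)$ fails for some $e\in K$. Applying compactness to the defining schemas of $p$ and $q$, we find $a,b,e$ in $\C$ with $a\models p|Ke$ and $b\models q|Ke$ for which this equivalence fails. But $ab\models(p\otimes q)|Ke$ by orthogonality.

(5) Fix $b$ from $B$. Choose countable $A_0\subseteq A$ and $K_0\preceq K$ with $b\ind_{K_0A_0}KA$ and $A_0b\ind_{K_0}K$. Then $A_0b$ is dominated by $A_0$ over $K_0$. Indeed, given $D\ind_{K_0}A_0$, we may assume $D\ind_{K_0A_0b}KA$. Then $D\ind_{K_0}KA$, so $D\ind_{K_0}KAb$ by hypothesis. It follows that $A_0b'\ind_{K_0}K$ for every $b'\models\tp(b/K_0A_0)$, and so $\tp(b/K_0A_0)\vdash\tp(b/K)$.

Let $\psi_0,\psi_1,\dots$ generate $\tp(b/K_0A_0)$, with $\psi_{n+1}\vdash\psi_n$, and let $\delta(y)$ be the $\varphi$-definition of $\tp(b/K)$. Put
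$$Y_n:=\{e\in K:\ \models\exists x\big(\psi_n(x)\wedge\neg(\varphi(x,e)\leftrightarrow\delta(e))\big)\}.$$
These sets decrease, they are definable in $K$, and by the previous paragraph their intersection is empty. As $K$ is $\aleph_1$-saturated, some $Y_n$ is empty. Thus $\psi_n$ implies the $\varphi$-part of $\tp(b/K)$.
\end{proof}

By (1) and (2), $\ld$ is a quasi-order on stationary types that is invariant under parallelism and automorphisms. By (5) and Fact~\ref{amodel}(2), $r\approx r'$ whenever $r$ and $r'$ are equivalent regular types. By (3), such types can be exchanged inside any product.

\section{Decomposing types into regular types}

We begin with two Lemmas. The first is a variant of the usual minimal rank construction of regular types. The type it produces may well be orthogonal to $q$.

\begin{Lemma}\label{exist} Let $K$ be an a-model, $K_0\subseteq K$ countable, and $q\in S(K)$ non-algebraic. Then there is a regular $s\in S(K)$ with $q|K_0\subseteq s$ and $q\ld s$.
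\end{Lemma}

\begin{proof} Let $\Sigma_0$ be the set of non-algebraic $q'\in S(K)$ with $q|K_0\subseteq q'$ and $q\ld q'$. Note that $q\in\Sigma_0$. Enumerate the partitioned $L$-formulas as $\varphi_n(x,y)$. Given $\Sigma_n\neq\emptyset$, the set of $\varphi_n$-parts of its members has an isolated point by Fact~\ref{local}(3). So there is a formula $\theta_n$ over $K$ such that $\Sigma_{n+1}:=\{q'\in\Sigma_n:\theta_n\in q'\}$ is non-empty and all of its members have the same $\varphi_n$-part.

Let $s$ be the union of these parts. Each local part of $s$ is shared by all members of $\Sigma_m$ for large $m$. Hence $s$ is a non-algebraic complete type, it contains $q|K_0$ and every $\theta_n$, and $q\ld s$. That is, $\bigcap_n\Sigma_n=\{s\}$.

Choose a countable $K_1\preceq K$, containing $K_0$ and the parameters of the $\theta_n$, over which $s$ does not fork. Suppose $s$ is not regular. Then there are a countable model $B\supseteq K_1$, $c\models s|B$, and $c'\models s|K_1$ such that $c'$ forks with $B$ over $K_1$ and with $c$ over $B$. By saturation we may assume in turn that $B\subseteq K$, that $c\models s$, and that $c'\in K[c]$. As $c\ind_B K$, we have $c'\notin K$. By Lemma~\ref{calc}(5), $s\ld\tp(c'/K)$, so $\tp(c'/K)\in\bigcap_n\Sigma_n$. But $\tp(c'/K)$ forks over $K_1$, so it differs from $s$.
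\end{proof}

The second Lemma moves a product of regular types down to a smaller base. Empty products are allowed.

\begin{Lemma}\label{descent} Let $K\preceq K'$ be a-models, and let $s_1,\dots,s_n\in S(K')$ be regular types whose product forces a local type $\pi$ over $K'$. For each $s_i$ that is not orthogonal to $K$, choose an equivalent regular $t_i\in S(K)$, and let $t$ be the product of the $t_i$.
\begin{enumerate}
\item If $M\succeq K'$ is an a-model realizing $t|K'$, then $\pi|KC$ is realized in $M$ for every finite $C\subseteq K'$.
\item If $K'$ is dominated over $K$ by some $A\subseteq K'$, then $\tp(A/K)\otimes t$ forces $\pi|K$.
\end{enumerate}
\end{Lemma}

\begin{proof} (1) Let $u$ be the product of the $s_i$ that are orthogonal to $K$. Then $u$ is orthogonal to $K$, and $(t|K')\otimes u$ forces $\pi$. Let $c\in M$ realize $t|K'$, let $f\models u|M$, and let $\psi(x,c,f,k)$, with $k\in K'$, be consistent and imply $\pi$. Choose a countable $B\preceq M$ containing $Cck$ such that $f\ind_B M$ and $B\ind_{B\cap K}K$. Let $f'\in M$ realize $\tp(f/B)$. Since $u$ is orthogonal to $K$, we have $f'\ind_B K$, so $\tp(f'/KB)=\tp(f/KB)$. Thus $\psi(x,c,f',k)$ is a consistent formula over $M$ that implies $\pi|KC$.

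(2) Let $c\models t|K'$. By (1), $\pi|K$ is realized in $K'[c]$. If $D\ind_K Ac$, then $Dc\ind_K A$, so $Dc\ind_K K'$, and hence $D\ind_K K'[c]$ by Fact~\ref{amodel}(1). So $K'[c]$ is dominated by $Ac$ over $K$, and Lemma~\ref{calc}(5) applies.
\end{proof}

The following Proposition is the heart of the paper. We approximate a local part of $p$ from below by local types that are forced by regular types. If an approximation is not exact, we raise its rank by moving its canonical parameter along one more regular type.

\begin{Proposition}\label{core} Let $K$ be an a-model, and suppose $p\in S(K)$ is orthogonal to every regular type. Then $p\approx\bigotimes_{j\in J}s_j$ for some countable family of regular types $s_j\in S(K)$. Moreover, $p\ld p^{(n)}$ for every $n$.
\end{Proposition}

\begin{proof} Fix a countable $K_0\preceq K$ over which $p$ does not fork. Call a regular type $s$, over any base, {\em good\/} if $p\ld s$ over a model containing both bases. Goodness is preserved by equivalence of regular types and by automorphisms of $\C$ fixing $K_0$.

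If $s$ is good, then $p\ld p\otimes s$ by Lemma~\ref{calc}(4), since $p\perp s$. By Lemma~\ref{calc}(3) and induction, $p\ld p\otimes s_1\otimes\dots\otimes s_n$ for all good $s_1,\dots,s_n$, with repetitions allowed. So $p$ locally dominates every product of good types. It therefore suffices to show that each local part of $p$ is forced by a finite product of good types over $K$. For then, as $L$ is countable, some countable product $u$ of good types over $K$ has $u\ld p$, and $p\ld u^{(n)}\ld p^{(n)}$ for all $n$.

Fix a finite $\Delta$. Let $\Pi$ be the set of $\Delta$-types over $K$ that are consistent with $p|K_0$ and are forced by a finite product of good types over $K$. As $p|K_0$ is realized in $K$, the empty product shows that $\Pi\neq\emptyset$. Choose $\pi\in\Pi$ with $R_\Delta(\pi)$ maximal, and assume by way of contradiction that $\pi\not\subseteq p$. Let $q\in S(K)$ extend $\pi\cup p|K_0$, and let $e\in K$ be the canonical parameter of the defining schema of $\pi$.

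We first find a good $s\in S(K)$ containing $\tp(e/K_0)$. Let $b\models q$. Then $b$ forks with $e$ over $K_0$, since otherwise Fact~\ref{local}(2), applied to $\acl(K_0e)$, would give $\pi\subseteq p$. Let $a\models p$, and choose $e_1\in K[a]$ with $\tp(ae_1/K_0)=\tp(be/K_0)$. As $e_1$ forks with $a$ over $K_0$, we have $e_1\notin K$. By Lemma~\ref{calc}(5), $p\ld\tp(e_1/K)$. Applying Lemma~\ref{exist} to $\tp(e_1/K)$ yields $s$.

Now let $e'\models s$ and $K':=K[e']$. Let $s_1,\dots,s_n\in S(K)$ be good types whose product forces $\pi$. Choose a countable $B\preceq K$, containing $K_0e$, over which $q$ and the $s_i$ do not fork. As $K'$ is an a-model, there is an automorphism $\sigma$ of $\C$ fixing $K_0$ with $\sigma(e)=e'$ and $\sigma(B)\subseteq K'$. Applying $\sigma$ to the defining schemas of $q$, $\pi$ and $s_i$ gives types $q'$, $\pi'$ and $s_i'$ over $K'$. Each $s_i'$ is good, and their product forces $\pi'$ by Lemma~\ref{calc}(1).

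By Lemma~\ref{descent}(2), $\pi'|K$ is forced by $s\otimes t$, where $t$ is a finite product of good types over $K$. Also, $q'$ contains both $\pi'$ and $p|K_0$. Hence $\pi'|K\in\Pi$. But the canonical parameter of $\pi'$ is $e'\notin K$, so Fact~\ref{local}(3) gives
$$R_\Delta(\pi'|K)>R_\Delta(\pi')=R_\Delta(\pi),$$
contradicting the choice of $\pi$.
\end{proof}

\begin{Theorem}\label{decomp} Let $K$ be an a-model and $p\in S(K)$. Then $p\approx\bigotimes_{j\in J}r_j$ for some countable family of regular types $r_j\in S(K)$.
\end{Theorem}

\begin{proof} Let $a\models p$ and $M:=K[a]$. Let $I\subseteq M$ be a maximal $K$-independent set of realizations of regular types over $K$. Each member of $I$ forks with $a$ over $K$, so $I$ is countable. Let $K'\subseteq M$ be maximal among the sets that contain $KI$ and are dominated by $I$ over $K$. A copy of $K[K']$ inside $M$ is again such a set, so $K'$ is an a-model.

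We claim that $p':=\tp(a/K')$ is orthogonal to every regular type. If not, then by Fact~\ref{amodel}(2) some $b\in M$ realizes a regular type $r$ over $K'$. If $r$ is orthogonal to $K$, then $K'b$ is dominated by $K'$ over $K$, contradicting the maximality of $K'$. Otherwise $r$ is equivalent to a regular $r_0\in S(K)$. Then $r_0|K'$ is realized in $M$, contradicting the maximality of $I$.

By Proposition~\ref{core}, $p'\approx\bigotimes_j s_j$ for countably many regular $s_j\in S(K')$. Replace each $s_j$ that is not orthogonal to $K$ by an equivalent regular type over $K$, discard the others, and let $t$ be the resulting product. We show that $p\approx\tp(I/K)\otimes t$.

Since $p'\ld t|K'$ and $I\subseteq K'$, we have $\tp(K'a/K)\ld\tp(I/K)\otimes t$. Also $p\ld\tp(K'a/K)$ by Lemma~\ref{calc}(5). Conversely, each local part of $p$ is the restriction of a local part of $p'$, which is forced by finitely many of the $s_j$. So it is forced by $\tp(I/K)\otimes t$ by Lemma~\ref{descent}(2).
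\end{proof}

\section{Characterizing elementary pairs}

A {\em pair\/} $(M,N)$ is a model $M$ of $T$, expanded by a predicate $P$ for an elementary submodel $N$. We write $L_P$ for the expanded language. Types are $L$-types unless stated otherwise. Working with imaginaries is harmless, as $(M^{eq},N^{eq})$ is interpretable in $(M,N)$.

\begin{Definition} For a pair $(M,N)$ and a regular $r\in S(N)$, the {\em local dimension\/} $d_M(r)\in\omega\cup\{\infty\}$ is the supremum of the $n$ for which $r^{(n)}$ is locally realized in $M$.
\end{Definition}

Equivalent regular types have the same local dimension. The next Lemma shows that these numbers control all of the local types realized in $M$.

\begin{Lemma}\label{realize} Let $(M,N)$ be a pair with $N$ an a-model. A local type $\pi$ over $N$ is realized in $M$ if and only if it is forced by a finite product $\bigotimes_k r_k^{(n_k)}$, where the $r_k\in S(N)$ are pairwise orthogonal regular types and the $n_k$ are integers with $1\le n_k\le d_M(r_k)$.
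\end{Lemma}

\begin{proof} Any such product is locally realized in $M$ by Lemma~\ref{calc}(4), so every local type it forces is realized in $M$. Conversely, suppose $a\in M$ realizes $\pi$. Apply Theorem~\ref{decomp} to $\tp(a/N)$, taking equivalent factors to be equal. A finite subproduct forces $\pi$. It is locally dominated by $\tp(a/N)$, hence is locally realized in $M$.
\end{proof}

\begin{Theorem}\label{equiv} The following are equivalent for any pairs $(M_1,N)$ and $(M_2,N)$:
\begin{enumerate}
\item The two pairs satisfy the same $L_P$-sentences with parameters from $N$;
\item $M_1$ and $M_2$ realize the same local types over $N$;
\item Any tuples from $M_1$ and $M_2$ with the same $L$-type over $N$ have the same $L_P$-type over $N$.
\end{enumerate}
If $N$ is an a-model, these are also equivalent to:
\begin{enumerate}\setcounter{enumi}{3}
\item $d_{M_1}(r)=d_{M_2}(r)$ for every regular $r\in S(N)$.
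\end{enumerate}
\end{Theorem}

\begin{proof} $(3)\Rightarrow(1)$ and $(2)\Rightarrow(4)$ are immediate, and $(4)\Rightarrow(2)$ is Lemma~\ref{realize}. For $(1)\Rightarrow(2)$, a local type over $N$ is definable, so a single $L_P(N)$-sentence says that it is realized.

$(2)\Rightarrow(3)$ Take ultrapowers of both pairs by one non-principal ultrafilter on $\omega$. This preserves (2), as well as equality of $L$-types over the predicate. So we may assume that both pairs are $\aleph_1$-saturated, and then (4) holds. Note the following consequence of saturation.
\begin{itemize}
\item[$(*)$] Let $C\subseteq M_i$ be countable, and let $q$ be a type over $NC$ in countably many variables. If $q|NC_0$ is locally realized in $M_i$ for every finite $C_0\subseteq C$, then $q$ is realized in $M_i$.
\end{itemize}
Indeed, $q$ is then equivalent to a countable, finitely satisfiable set of formulas $\forall y\in P\,(\varphi(x,c,y)\leftrightarrow\varphi(b,c,y))$ with $b,c$ from $M_i$.

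Let $r\in S(N)$ be regular. By $(*)$, if $d_{M_i}(r)$ is finite, then it equals $\dim(r,M_i)$. If it is infinite, then $(*)$ provides an infinite Morley sequence in $r$ inside $M_i$, and shows that every countably infinite one can be extended. So in that case $\dim(r,M_i)$ is uncountable.

We show that equality of $L$-types over $N$, which clearly respects $P$, is a back-and-forth system. Suppose $\tp(a/N)=\tp(a'/N)$ with $a\in M_1$ and $a'\in M_2$, and let $b\in M_1$. Let $K:=N[a]\preceq M_1$. After moving $M_2$ by an automorphism over $N$, we may assume that $a'=a$ and $K\preceq M_2$. By $(*)$, it suffices to realize $\pi|Na$ in $M_2$ for each local part $\pi$ of $\tp(b/K)$.

By Theorem~\ref{decomp}, $\pi$ is forced by a finite product of regular types over $K$ that is locally dominated by $\tp(b/K)$. Let $t=\bigotimes_k r_k^{(n_k)}$ be the associated product over $N$ from Lemma~\ref{descent}, with the $r_k$ pairwise orthogonal. Then $\tp(b/K)\ld t|K$, so $t|Na$ is realized in $M_1$ by $(*)$. As $K$ is dominated by $a$ over $N$, the realization satisfies $t|K$. Thus $\dim(r_k|K,M_1)\ge n_k$ for each $k$.

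The same inequality holds in $M_2$. If $d_{M_1}(r_k)=d_{M_2}(r_k)$ is finite, this follows from Fact~\ref{amodel}(3) by subtraction. If not, then $\dim(r_k,M_2)$ is uncountable, whereas $\dim(r_k,K)$ is countable because each element of $K\setminus N$ forks with $a$ over $N$. So $\dim(r_k|K,M_2)$ is infinite. By orthogonality, $t|K$ is realized in $M_2$, and Lemma~\ref{descent}(1) realizes $\pi|Na$ there. The other direction is symmetric.
\end{proof}

\begin{Corollary} If $(M,N)$ is a pair with $N$ an a-model, then there is an independent set $I$ of realizations of regular types over $N$ such that $(M,N)$ and $(N[I],N)$ are elementarily equivalent over $N$.
\end{Corollary}

\begin{proof} For one $r$ in each equivalence class of regular types over $N$, put $d_M(r)$ independent realizations of $r$ into $I$, reading $\infty$ as $\aleph_0$. By Lemma~\ref{realize}, $N[I]$ realizes every local type over $N$ that $M$ does. Conversely, $\tp(I/N)$ is locally realized in $M$ by Lemma~\ref{calc}(4), and it locally dominates $\tp(N[I]/N)$ by Lemma~\ref{calc}(5). Now apply Theorem~\ref{equiv}.
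\end{proof}

\section{Stability of elementary pairs}

\begin{Definition} An {\em independent triple\/} $(K_0,K_1,K_2)$ consists of a-models with $K_0\preceq K_1,K_2$ and $K_1\ind_{K_0}K_2$. A non-algebraic stationary type is a {\em DOP witness\/} if, for some independent triple, it is parallel to a type over some $K_0[K_1K_2]$ and is orthogonal to both $K_1$ and $K_2$. The theory $T$ has {\em NDOP\/} if there is no DOP witness.

An independent triple {\em settles\/} a tuple $c$ if $c\ind_{K_1K_2}B_1B_2$ whenever $B_i\supseteq K_i$ and $B_1\ind_{K_0}B_2$.
\end{Definition}

If a triple settles $c$, then so does every larger independent triple with the same $K_0$. The following Lemma is a variant of the link between domination and isolation over independent triples found in \cite{HM}.

\begin{Lemma}\label{settle} If $(K_0,K_1,K_2)$ settles $c$, then $\tp(c/A)\vdash\tp(c/K_1K_2)$ for some countable $A\subseteq K_1K_2$.
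\end{Lemma}

\begin{proof} By Fact~\ref{local}(1), choose countable $A_i\subseteq K_i$ for $i=1,2$ such that, with $A:=A_1A_2$, $\tp(c/K_1K_2)$ is the unique non-forking extension of $\tp(c/A)$. Choose a countable $A_0\preceq K_0$ with $Ac\ind_{A_0}K_0$, and add $A_0$ to both $A_1$ and $A_2$. If $A$ is not as required, then there is a conjugate $(H_0,H_1,H_2)$ of $(K_0,K_1,K_2)$ over $A$ such that $c$ forks with $H_1H_2$ over $A$.

Moving this triple over $Ac$, we may assume $H_1H_2\ind_{Ac}K_1K_2$, and hence $H_1H_2\ind_A K_1K_2$. As $H_0\ind_{A_0}A$, we get $H_0\ind_{A_0}K_1K_2$, so $K_1H_0\ind_{K_0}K_2$. Since $c$ is settled, $H_0\ind_{A_0}K_1K_2c$. By stationarity, $H_0$ and $K_0$ have the same type over $Ac$.

Thus we may choose the triple again so that $H_0=K_0$ and $H_1H_2\ind_{K_0Ac}K_1K_2$. Then $H_1H_2\ind_{K_0A}K_1K_2$. Together with $H_1\ind_{K_0}H_2$, this gives $H_2\ind_{K_0A_2}K_1K_2$ and $H_1\ind_{K_0A_1}K_1K_2H_2$. Hence $K_1H_1\ind_{K_0}K_2H_2$. But $c$ forks with $H_1H_2$ over $K_1K_2$, a contradiction.
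\end{proof}

Next we record on $N$ which local types are realized in $M$. For each finite $\Delta$ and each sequence $\delta=\langle\delta_\varphi(y,z):\varphi\in\Delta\rangle$ of $L$-formulas, let $R_\delta$ hold of $e\in N$ if
$$(M,N)\models\exists x\bigwedge_{\varphi\in\Delta}\forall y\in P\,\big(\varphi(x,y)\leftrightarrow\delta_\varphi(y,e)\big).$$
Let $N^\sharp$ be the expansion of $N$ by these relations, and put $\mu:=2^{\aleph_0}$. The next Lemma is a composition argument in the style of Feferman and Vaught.

\begin{Lemma}\label{compose} Let $(M,N)$ be a $\mu^+$-saturated pair such that no regular DOP witness in $S(N)$ is realized in $M$. Suppose $(K_0,K_1,K_2)$ is an independent triple inside $N$, with $|K_0|\le\mu$, that settles every tuple from $N$. Then in $N^\sharp$, the $\omega$-tuples from $K_1$ realize at most $\beth_{\omega+1}$ types over $K_2$.
\end{Lemma}

\begin{proof} By Lemma~\ref{settle}, the type over $K_1K_2$ of any countable tuple from $N$ is implied by its restriction to a countable set. In particular it is realized in $K_0[K_1K_2]$, so the tuple itself lies in a copy of $K_0[K_1K_2]$. Apply this to a countable base of a regular $r\in S(N)$ with $d_M(r)>0$. By saturation $r$ is realized in $M$, so it is not a DOP witness. Hence
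\begin{itemize}
\item[$(\dagger)$] every regular $r\in S(N)$ with $d_M(r)>0$ is equivalent to a regular type over $K_1$ or over $K_2$.
\end{itemize}

For $i=1,2$, define equivalence relations $\equiv_n$ on the tuples from $K_i$ of length less than $\omega^2$. Put $A\equiv_0A'$ if $\tp(A/K_0)=\tp(A'/K_0)$ and $d_M(r|N)=d_M(r'|N)$ whenever $r\in S(A)$ is regular and $r'$ is the corresponding type over $A'$. Put $A\equiv_{n+1}A'$ if for every $\omega$-tuple $B$ from $K_i$ there is $B'$ from $K_i$ with $AB\equiv_nA'B'$, and conversely. By induction, $\equiv_n$ has at most $\beth_{n+2}$ classes. So the intersection of these relations has at most $\beth_{\omega+1}$ classes.

For countable tuples $c,c'$ from $N$ and $A_i,A_i'$ from $K_i$, write
$$(c,A_1,A_2)\sim_n(c',A_1',A_2')$$
if the two sides have the same type over $K_0$, $A_i\equiv_nA_i'$ for $i=1,2$, and either $\tp(c/A_1A_2)\vdash\tp(c/K_1K_2)$ or $\tp(c'/A_1'A_2')\vdash\tp(c'/K_1K_2)$.

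Suppose the two sides are $\sim_{n+1}$-related. Given $\omega$-tuples $B_i$ from $K_i$, choose $B_i'$ with $A_iB_i\equiv_nA_i'B_i'$. By independence and stationarity, $A_1B_1A_2B_2$ and $A_1'B_1'A_2'B_2'$ have the same type over $K_0$. The isolation on either side then gives
$$\tp(cA_1B_1A_2B_2/K_0)=\tp(c'A_1'B_1'A_2'B_2'/K_0).\eqno{(\ddagger)}$$

We use this twice. First, given $b\in N$, choose the $B_i$ so that $\tp(cb/A_1B_1A_2B_2)\vdash\tp(cb/K_1K_2)$. By $(\ddagger)$ and the saturation of $N$, there is $b'\in N$ with
$$(cb,A_1B_1,A_2B_2)\sim_n(c'b',A_1'B_1',A_2'B_2').$$
By symmetry, the relations $\sim_n$ have the back-and-forth property.

Second, we check that $\sim_1$ preserves each $R_\delta$. Suppose $R_\delta(e)$ holds for a subtuple $e$ of $c$, and let $e'$ be the corresponding subtuple of $c'$. The local type defined by $\delta(y,e)$ is forced by a product $\bigotimes_k r_k^{(n_k)}$ as in Lemma~\ref{realize}. By $(\dagger)$, we may assume that each $r_k$ is based on one of two countable models $B_1\preceq K_1$ and $B_2\preceq K_2$. By $(\ddagger)$, the corresponding types $r_k'\in S(N)$ are pairwise orthogonal, and $\bigotimes_k (r_k')^{(n_k)}$ forces the local type defined by $\delta(y,e')$. As $A_iB_i\equiv_0A_i'B_i'$, we have $d_M(r_k')=d_M(r_k)$. So $R_\delta(e')$ holds by Lemma~\ref{realize}.

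Consequently, tuples that are $\sim_n$-related for all $n$ have the same type in $N^\sharp$. If $D\equiv_nD'$ in $K_1$ for all $n$, this applies to $(Db,D,b)$ and $(D'b,D',b)$ for every $b$ from $K_2$. So $D$ and $D'$ have the same type over $K_2$ in $N^\sharp$.
\end{proof}

\begin{Theorem}\label{stable} If $T$ has NDOP, then every elementary pair of models of $T$ has a stable theory.

More generally, for any $T$, a complete theory $T_P$ of pairs is stable provided that no model $(M,N)$ of $T_P$ realizes a regular DOP witness from $S(N)$.
\end{Theorem}

\begin{proof} Let $\lambda:=\beth_{\omega+2}$, so $\lambda^\mu=\lambda$. We show that $T_P$ is $\lambda$-stable. Fix an $\aleph_1$-saturated $(M_0,N_0)\models T_P$ of size $\lambda$. Let $(M,N)$ be a $\lambda^+$-saturated elementary extension for which $N^\sharp$ is strongly $\lambda^+$-homogeneous, e.g., a special model whose cardinality has cofinality greater than $\lambda$. Given $\langle a_i:i<\lambda^+\rangle$ from $M$, we find $i\neq j$ such that $a_i$ and $a_j$ have the same $L_P$-type over $M_0$.

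By Fact~\ref{local}(1), $\tp(a_i/M_0N)$ has a defining schema whose parameters are an $\omega$-tuple $m_i$ from $M_0$ and an $\omega$-tuple $D_i$ from $N$. Write $D_{<i}:=\bigcup_{j<i}D_j$, and choose a countable $E_i\subseteq N_0D_{<i}$ with $D_i\ind_{E_i}N_0D_{<i}$. Apply Fodor's Lemma on the ordinals of cofinality $\omega_1$. As $\lambda^{\aleph_0}=\lambda$, there is a set $S$ of size $\lambda$ on which $E_i=E$, the tuple $m_i$, and the formulas in the schema are all constant. With $D:=\bigcup_{i\in S}D_i$, transitivity gives $D\ind_E N_0$. Choose an a-model $K_0\preceq N_0$ of size at most $\mu$ with $E\ind_{K_0}N_0$. Then $D\ind_{K_0}N_0$, so $(K_0,K_0[D],N_0)$ is an independent triple, which we take inside $N$.

Any independent triple $(K_0,K_1,K_2)$ of size $\lambda$ inside $N$ extends to another such triple, with the same $K_0$, that settles a given $c\in N$. Indeed, if $c$ is not settled, this is witnessed by finite tuples $b_1,b_2$, which we can find in $N$ by saturation. Replace each $K_i$ by a copy of $K_0[K_ib_i]$ in $N$. This preserves independence by Fact~\ref{amodel}(1). At limit stages, apply $K_0[\,\cdot\,]$ to the unions. The type of $c$ forks at each step, so the process stops before $\omega_1$. Iterating, we can settle any $\lambda$ tuples at once.

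Now alternate two operations for $\mu^+$ steps, starting from $(K_0,K_0[D],N_0)$. Place everything constructed so far inside a $\mu^+$-saturated elementary substructure of $(M,N)$ of size $\lambda$. Then enlarge the triple to settle every tuple from the predicate of that substructure. The unions are a $\mu^+$-saturated $(M',N')\preceq(M,N)$ and an independent triple $(K_0,K_1,K_2)$ inside $N'$ that settles every tuple from $N'$, with $D\subseteq K_1$ and $N_0\subseteq K_2$. By Lemma~\ref{compose}, there are $i\neq j$ in $S$ such that $D_i$ and $D_j$ have the same type over $N_0$ in $(N')^\sharp$, hence in $N^\sharp$.

Let $\sigma$ be an automorphism of $N^\sharp$ fixing $N_0$ with $\sigma(D_i)=D_j$. Since $(M_0,N_0)\preceq(M,N)$, we have $M_0\ind_{N_0}N$. So $\sigma$ extends to an automorphism of $\C$ fixing $M_0$. Our choice of defining schemas gives $\tp(\sigma(a_i)/M_0N)=\tp(a_j/M_0N)$. As $\sigma$ preserves every $R_\delta$, the models $\sigma(M)$ and $M$ realize the same local types over $N$. By Theorem~\ref{equiv}, the $L_P$-type of $\sigma(a_i)$ over $M_0$ in $(\sigma(M),N)$ equals that of $a_j$ in $(M,N)$. But $\sigma:(M,N)\rightarrow(\sigma(M),N)$ is an isomorphism fixing $M_0$. So $a_i$ and $a_j$ have the same $L_P$-type over $M_0$.
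\end{proof}

We end with two examples. The first gives a version of Tarski's problem for pairs: first order logic cannot detect the corank of a proper, non-abelian free factor, even when the factor is named.

\begin{Example} Let $F_n$ be the free group on $e_1,\dots,e_n$. Then
$$(F_m,F_n)\preceq(F_k,F_n)\quad\hbox{whenever } 2\le n<m\le k.$$

We use the following results. The inclusions $F_n\subseteq F_k$ are elementary and the common theory is stable \cite{Sela}. The group is connected, the $e_i$ form a Morley sequence in its generic type $p$, and $p$ has infinite weight \cite{Pil}. There is no proper, non-trivial definable normal subgroup \cite{PPST}. So by a theorem of Hrushovski \cite[Theorem~3.1.1]{Wag}, if $p$ is not foreign to a family $\Sigma$ of types that is invariant over a small set, then the whole group is $\Sigma$-internal.

A standard argument now shows that $p$ is orthogonal to every regular type $r$. If not, then there are a model $K$ containing the base of $r$, $a\models p|K$, and a tuple $c$ of realizations of $r$ with $a\in\dcl(Kc)$. Let $I\subseteq c$ be a maximal independent set of realizations of $r|K$, and let $\Sigma$ be the family of types all of whose extensions are orthogonal to $r$. By regularity, $\tp(c/KI)\in\Sigma$. As $I$ has finite weight and $a$ does not, some $d$ with $d\ind_K I$ forks with $a$ over $K$. Let $\langle a_jc_j:j<\omega\rangle$ be a Morley sequence in $\stp(ac/Kd)$, let $J$ be the union of the corresponding copies of $I$, and let $b$ be the canonical base of $\stp(a/Kd)$. Then $b$ is definable over $K$ and the $c_j$, so $\tp(b/KJ)\in\Sigma$. Since $b\ind_K J$, also $\tp(b/K)\in\Sigma$. But $a$ forks with $b$ over $K$, so the group is $\Sigma$-internal. This gives $p\perp r$, a contradiction.

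By Proposition~\ref{core} and Lemma~\ref{calc}(1), $p|F_n\ld(p|F_n)^{(k-n)}$. As $F_k\subseteq\dcl(F_ne_{n+1}\dots e_k)$, every local type over $F_n$ realized in $F_k$ is already realized in $F_{n+1}$. Now apply Theorem~\ref{equiv}.
\end{Example}

\begin{Example}\label{scf} NDOP is not necessary for all pairs to be stable. Separably closed fields of finite, non-zero degree of imperfection have the dimensional order property \cite{CCSSW}, yet their elementary pairs are stable, see \cite{HH}. For an earlier example of this phenomenon, see \cite{BP}. We do not know an intrinsic condition on a strictly stable theory that is equivalent to the stability of all of its pairs.
\end{Example}

\end{document}
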